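# When half-duplex relays attain the full-duplex diversity–multiplexing tradeoff

Claude

*Autonomous unpublished manuscript*

## Abstract

Pawar, Avestimehr and Tse showed that $N$ non-interfering half-duplex relays attain the $(N+1)\times1$ MISO diversity–multiplexing tradeoff (DMT) when every node has one antenna. Their schedule has $2^N$ modes. We allow $m$ source antennas, $n$ destination antennas, relays with $k_1\ge\dots\ge k_N$ antennas, and arbitrary links between relays. We prove that the full-duplex DMT is attained whenever
$$k_1\le k_2+\dots+k_N+|m-n|+1.$$
One fixed schedule with at most four modes suffices, and four cannot be replaced by three. For $m=n$ the condition is also necessary for static schedules, and we determine the optimal static DMT in closed form for all numbers of relays and antennas.

## 1. Model, previous work and results

### 1.1 Model

A source with $m$ antennas communicates with a destination with $n$ antennas. There are $N\ge1$ relays, with $k_1\ge\dots\ge k_N\ge1$ antennas. Put
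$$K=\sum_i k_i,\qquad k_A=\sum_{i\in A}k_i,\qquad q=\min(m,n),\qquad \delta=|m-n|,\qquad h=\frac{K+\delta+1}{2}.$$

The source–destination matrix $H$, the source–relay matrices $F_i$ and the relay–destination matrices $G_i$ are independent and *standard Gaussian*, meaning that their entries are i.i.d. $\mathcal{CN}(0,1)$. The relay–relay matrices are arbitrary. They may be zero or have any joint law, and they may depend on $H,F_i,G_i$ and on the SNR $\rho$.

All gains are constant during a codeword. A listening node receives $\sqrt\rho$ times the sum of the faded transmitted signals, plus independent $\mathcal{CN}(0,I)$ noise. In every channel state, the average power is at most one per antenna. Block length is unrestricted, and logarithms are natural.

For $0<r<q$, a family of codes of rate $r\log\rho$ *achieves diversity $d$* if its error probability satisfies $P_e\le\rho^{-d+o(1)}$. The DMT is the supremum of such $d$.

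At each time a half-duplex relay either transmits or listens, with all of its antennas. A *mode* is the set $T\subseteq[N]$ of transmitting relays. A *static schedule* spends a fraction $t_T$ of the time in mode $T$, independently of the channel realization.

Let $d_{\rm FD}$ be the piecewise linear function with
$$d_{\rm FD}(q-j)=j(j+\delta+K),\qquad j=0,\dots,q.$$
This is the Zheng–Tse curve [2] of a $q\times(q+\delta+K)$ MIMO channel. Merging all relays into the terminal with more antennas shows that no scheme exceeds $d_{\rm FD}$, even with full-duplex relays and global channel knowledge.

### 1.2 Previous work

**Several relays.** Pawar, Avestimehr and Tse [1] attain $d_{\rm FD}$ when $m=n=k_1=1$ and there are no relay–relay links. They use quantize-map-and-forward (QMF) relaying [3] and all $2^N$ modes. Optimal DMTs are also known for some single-antenna networks without a direct link [7, 8, 9]. Cardone, Tuninetti and Knopp [10] show that $N+1$ modes are approximately optimal for a given channel realization, but those modes depend on the realization.

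**One multi-antenna relay.** Yuksel and Erkip [4] found the full-duplex DMT. Lévêque, Vignat and Yüksel [5] expressed the static DMT as an optimization problem. For $m=n$ they proposed an explicit solution, equal to $d_{\rm FD}$ only for $k_1=1$. The arXiv version of [5] states that this solution was extrapolated from numerical results and verified as an upper bound.

Karmakar and Varanasi [6] characterized the single-relay DMT with channel-dependent switching. They proved that $d_{\rm FD}$ is attained without channel knowledge at the relay when $m=n$ and $k_1=1$. They also report equality with $d_{\rm FD}$ under channel-dependent switching when $m>n\ge k_1$.

To my knowledge, the DMT with several half-duplex relays and a direct link with $q\ge2$ was not known, even for single-antenna relays.

### 1.3 Results

**Theorem 1.** Suppose that
$$2k_1\le K+\delta+1. \tag{1}$$
Then the optimal half-duplex DMT equals $d_{\rm FD}$, whatever the relay–relay links. It is attained for all $r$ by one static schedule with at most four modes, and no node needs to know the channel realization. Two modes suffice if the relays can be split into two groups with at most $h$ antennas each.

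In particular, for all $m,n,N$, a network with $N$ single-antenna relays attains the $\min(m,n)\times(\max(m,n)+N)$ MIMO curve with two modes. The case $m=n=1$ without relay–relay links gives the tradeoff of [1].

For $m=n$, the next theorem covers every case in which (1) fails.

**Theorem 2.** Let $m=n$, $k=k_1$ and $L=K-k$, and suppose $k\ge L$. Put
$$u_0=\min\Big\{n,\Big\lfloor\frac{k-L+1}{3}\Big\rfloor\Big\},\qquad p(j,u)=\Big(n-j+\frac u2,\ \ j(j+L)+(j-u)(k-u)\Big).$$
Whatever the relay–relay links, the optimal DMT over static schedules is the piecewise linear function $d_{\rm st}$ through the points
$$p(j,j)\ \ (0\le j\le u_0),\qquad p(j,u_0)\ \ (u_0\le j\le n),\qquad p(n,u)\ \ (u_0\ge u\ge0).$$
The upper bound holds even if the schedule depends on $r$ and $\rho$. The curve is attained by spending half the time in mode $\{1\}$ and half in mode $\{2,\dots,N\}$.

The case $L=0$ proves the formula proposed in [5].

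**Theorem 3 (sharpness).** In (a)–(c), suppose that (1) fails.

- **(a)** If $m=n$, no static schedule attains $d_{\rm FD}(r)$ at any non-integer $r$.
- **(b)** If $q\ge\delta K(K+\delta+1)$, no single static schedule attains $d_{\rm FD}(r)$ for all $r$.
- **(c)** If $m=n=1$ and there are no relay–relay links, the half-duplex DMT is below $d_{\rm FD}$ for some $r$, even with dynamic schedules and global channel knowledge.
- **(d)** For $m=n\ge51$ and three two-antenna relays, (1) holds, but no static schedule with at most three modes attains $d_{\rm FD}(r)$ for all $r$.

When (1) fails, we do not determine the static DMT for $m\ne n$, or the DMT with dynamic schedules.

The proofs first bound every cut by one random variable (Section 2). The main step is an elementary estimate of its exponential moments (Section 3), which avoids the joint eigenvalue laws used in [5, 6].

## 2. Reduction to one random variable

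Write
$$f(M)=\log\det(I+\rho MM^*)=\log\det(I+\rho M^*M).$$
Adding rows or columns to $M$ does not decrease $f$. We take $\rho\ge3$. The notation $X\lesssim Y$ means $X\le c(\log\rho)^cY$, where $c$ depends only on the antenna numbers and on fixed exponents.

A *cut* is the set $\Omega\subseteq[N]$ of relays on the source side. Its value under a static schedule is
$$\mathcal C_\Omega=\sum_Tt_T\,f(M_{\Omega,T}),\qquad M_{\Omega,T}=\begin{pmatrix}H&G_{\Omega\cap T}\\ F_{\Omega^c\cap T^c}&W_{\Omega,T}\end{pmatrix}.$$
Here $G_A$ concatenates the $G_i$ with $i\in A$, $F_A$ stacks the $F_i$, and $W_{\Omega,T}$ is the corresponding block of relay–relay gains.

We use two standard facts.

**Achievability.** There is a constant $\kappa$, depending only on the antenna numbers, with the following property. For every static schedule with rational weights and all $\rho,R,\eta>0$, some code of rate at least $R$ satisfies
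$$P_e\le\mathbb P\big(\min_\Omega\mathcal C_\Omega<R+\kappa\big)+\eta. \tag{2}$$
This is the QMF theorem of [3]. The appendix proves exactly this form, with no channel knowledge at any node.

**Converse.** For any code following a static schedule, the cut-set bound and Fano's inequality [11] give, in each channel state $\omega$,
$$(1-P_e(\omega))\,r\log\rho\le\mathcal C_\Omega+O(1).$$
The constant depends only on the antenna numbers. Indeed, an input covariance of trace $P$ yields mutual information at most $f(M)+(n+K)\log(1+P)$, and the last term is concave in $P$. Hence, for fixed $\varepsilon>0$ and large $\rho$,
$$P_e\ge\frac{\varepsilon}{2r}\,\mathbb P\big(\mathcal C_\Omega\le(r-\varepsilon)\log\rho\big). \tag{3}$$

Let $\xi_1\le\dots\le\xi_q$ be the squared singular values of $H$, and put
$$d_i=(\rho^{-1}+\xi_i)^{-1},\qquad D=\operatorname{diag}(d_1,\dots,d_q).$$
Let $Z_i$ be standard Gaussian $q\times k_i$ matrices, independent of each other and of $H$. Let $Z_A$ concatenate those with $i\in A$. Define
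$$\gamma(A)=\log\det(I+Z_A^*DZ_A),\qquad Y=f(H)+\sum_Tt_T\,\gamma(T),$$
with $\gamma(\emptyset)=0$. Call a schedule *symmetric* if $t_T=t_{T^c}$ for all $T$.

**Lemma 1.** For a symmetric schedule, every cut $\Omega$ and every real $x$,
$$\mathbb P(\mathcal C_\Omega<x)\le\mathbb P(Y<x).$$

*Proof.* If a positive definite matrix has leading block $P$, the block inversion formula shows that its inverse is $\succeq\operatorname{diag}(P^{-1},0)$. Apply this to $\rho^{-1}I+[H,G]^*[H,G]$. For any matrices of compatible sizes we get
$$
\begin{aligned}
f\begin{pmatrix}H&G\\F&W\end{pmatrix}
&=f([H,G])+\log\det\Big(I+[F,W]\big(\rho^{-1}I+[H,G]^*[H,G]\big)^{-1}[F,W]^*\Big)\\
&\ge f(H)+\log\det\big(I+G^*(\rho^{-1}I+HH^*)^{-1}G\big)\\
&\qquad+\log\det\big(I+F(\rho^{-1}I+H^*H)^{-1}F^*\big).
\end{aligned}
$$
This is a form of the familiar submodularity of cut values [3, 10]. The right side does not involve $W$.

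Write $H=U\operatorname{diag}(\sqrt{\xi_i})V^*$, where $U$ and $V$ have $q$ orthonormal columns. Then
$$(\rho^{-1}I+HH^*)^{-1}\succeq UDU^*,\qquad(\rho^{-1}I+H^*H)^{-1}\succeq VDV^*.$$
Set $Z_i=U^*G_i$ for $i\in\Omega$ and $Z_i=V^*F_i^*$ for $i\notin\Omega$. Given $H$, these are independent and standard Gaussian. Moreover,
$$f(M_{\Omega,T})\ge f(H)+\gamma(\Omega\cap T)+\gamma(\Omega^c\cap T^c).$$
Average over $T$. By symmetry, $T^c$ may be replaced by $T$ in the last term. Fischer's determinant inequality gives $\gamma(\Omega\cap T)+\gamma(\Omega^c\cap T)\ge\gamma(T)$. So $\mathcal C_\Omega\ge Y$ in this coupling. ∎

Combining (2), Lemma 1, a union bound over cuts and Markov's inequality gives the following criterion. For a symmetric rational schedule and $\lambda\ge0$,
$$\mathbb E e^{-\lambda Y}\lesssim\rho^{-\phi}\quad\Longrightarrow\quad\text{diversity }\phi-\lambda r\text{ is achievable.} \tag{4}$$

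## 3. Moment estimates

In Lemmas 2 and 3, $D$ is any positive definite $q\times q$ matrix with eigenvalues $\rho\ge d_1\ge\dots\ge d_q$. For integers $v\ge0$, put
$$P_v(D)=\prod_{i\le\min(v,q)}d_i.$$
All estimates are uniform in $D$.

**Lemma 2 (one column).** Let $z\sim\mathcal{CN}(0,I_q)$ and $D'=(D^{-1}+zz^*)^{-1}$. Let $V$ be a finite set of positive integers, and let $b\ge0$ be an integer with $b\le v$ for all $v\in V$. Then
$$\mathbb E\Big[(1+z^*Dz)^{-b-|V|}\prod_{v\in V}P_v(D')^{-1}\Big]\lesssim P_b(D)^{-1}\prod_{v\in V}P_{v+1}(D)^{-1}.$$

*Proof.* By unitary invariance, take $D$ diagonal. Put $y_i=d_i|z_i|^2$ for $i\le q$, $y_i=0$ for $i>q$, and $S=\sum_i y_i=z^*Dz$. Then
$$D'=D-\frac{Dzz^*D}{1+S}.$$
By Cauchy interlacing, $P_v(D')$ is at least the leading principal minor of $D'$ of order $\min(v,q)$. Therefore
$$P_v(D')\ge P_v(D)\Big(1-\frac{y_1+\dots+y_v}{1+S}\Big)\ge P_v(D)\,\frac{1+y_{v+1}}{1+S}.$$
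Also $(1+S)^{-b}\le\prod_{i\le b}(1+y_i)^{-1}$. So the integrand is at most
$$\prod_{v\in V}P_v(D)^{-1}\ \prod_{i\le b}(1+y_i)^{-1}\ \prod_{v\in V}(1+y_{v+1})^{-1}.$$
The indices of the $y$'s are distinct, so these factors are independent. For $i\le q$, integration by parts and Jensen's inequality give
$$\mathbb E(1+y_i)^{-1}=\frac1{d_i}\int_0^\infty e^{-x}\log(1+d_ix)\,dx\le\frac{\log(1+\rho)}{d_i}.$$
Finally, $P_{v+1}=P_vd_{v+1}$ for $v<q$, and $P_{v+1}=P_v$ for $v\ge q$. ∎

Now let $Z=(z_1,\dots,z_k)$ be standard Gaussian. Define
$$D_0=D,\qquad D_l=(D_{l-1}^{-1}+z_lz_l^*)^{-1},\qquad\Delta_l=\log(1+z_l^*D_{l-1}z_l)\ge0.$$
Then $D_l\preceq\rho I$, and the matrix determinant lemma gives
$$\Delta_1+\dots+\Delta_k=\log\det(I+Z^*DZ).$$

**Lemma 3 (several columns).**

**(a)** For every integer $s\ge0$,
$$\mathbb E\exp\Big(-\sum_{l=1}^k(s+k+1-l)\Delta_l\Big)\lesssim\prod_{v=s+1}^{s+k}P_v(D)^{-1}.$$
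The right side equals $\prod_i d_i^{-e_i}$ with $e_i\ge k-(i-s-1)^+$.

**(b)** For every real $\mu\ge0$ there are numbers $e_1,\dots,e_q$, independent of $D$ and $\rho$, such that
$$\mathbb E\det(I+Z^*DZ)^{-\mu}\lesssim\prod_id_i^{-e_i}.$$
They satisfy $e_{i+1}\ge e_i-1$ and, for $0\le j\le q$,
$$\sum_{i\le j}e_i\ \ge\ \psi_{j,k}(\mu):=\min_{u\in\mathbb Z,\ 0\le u\le\min(j,k)}\big[\mu u+(j-u)(k-u)\big]. \tag{5}$$

*Proof.* (a) Induct on $k$, the case $k=0$ being trivial. Condition on $z_1$ and apply the induction hypothesis to $D_1$. Then apply Lemma 2 with $V=\{s+1,\dots,s+k-1\}$ and $b=s+1$. The exponent $e_i$ is the number of $v\in\{s+1,\dots,s+k\}$ with $v\ge i$.

(b) First let $\mu$ be an integer, and put
$$V_k=\{k+\mu+1-2l:\ 1\le l\le\min(k,\mu)\}.$$
The same induction bounds the expectation by $\prod_{v\in V_k}P_v(D)^{-1}$. In the inductive step, use Lemma 2 with $V=V_{k-1}$ and $b=\mu-|V_{k-1}|$. There are two cases:

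- If $k\le\mu$, then $b=\mu-k+1$ is below every element of $V_{k-1}$, and $V_k=(V_{k-1}+1)\cup\{b\}$.
- If $k>\mu$, then $b=0$ and $V_k=V_{k-1}+1$.

So we may take $e_i=|\{v\in V_k:v\ge i\}|$, and $e_{i+1}\ge e_i-1$.

To prove (5), let $j\ge1$ and $c=e_j$. Summing an arithmetic progression gives
$$\sum_{i\le j}e_i=\sum_{v\in V_k}\min(j,v)=cj+(k-c)(\mu-c).$$
This is the value of $\mu u+(j-u)(k-u)$ at $u=k-c$. So (5) holds if $k-c\le j$. That inequality is clear if $c=k$. It also holds if $c<\min(k,\mu)$, because then $k+\mu-1-2c<j$. In the only remaining case, $c=\mu$ and $j<k-c$. The sum is then $\mu j$, the value at the admissible choice $u=j$.

For real $\mu$, use Hölder's inequality between the two neighboring integers and interpolate the $e_i$ linearly. The expression minimized in (5) is convex in $u$, with increments $\mu-(j+k-1-2u)$. None of these changes sign while $\mu$ lies strictly between consecutive integers. So $\psi_{j,k}$ is affine between consecutive integers, and interpolation preserves (5). ∎

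We now return to the matrix $D$ defined from $H$.

**Lemma 4.** For fixed reals $\lambda,c_1,\dots,c_q$, put $\beta_i=c_i+\delta+2i-1-\lambda$. Then
$$\mathbb E\Big[e^{-\lambda f(H)}\prod_id_i^{-c_i}\Big]\lesssim\rho^{-q\lambda+\sum_i(-\beta_i)^+}.$$

*Proof.* The ordered Wishart eigenvalue density [2] is a constant times
$$\prod_i\xi_i^\delta e^{-\xi_i}\prod_{i<l}(\xi_l-\xi_i)^2\ \le\ \prod_i(\rho^{-1}+\xi_i)^{\delta+2i-2}e^{-\xi_i}.$$
Also $e^{-\lambda f(H)}=\rho^{-q\lambda}\prod_i(\rho^{-1}+\xi_i)^{-\lambda}$. Drop the ordering constraint. The $i$th integral is then
$$\int_0^\infty(\rho^{-1}+x)^{\beta_i-1}e^{-x}\,dx\lesssim\rho^{(-\beta_i)^+}.\qquad∎$$

## 4. Proof of Theorem 1

**The schedule.** We choose a partition $[N]=A\sqcup B\sqcup C$ and a rational $\theta\in[0,1]$ with
$$k_A+\theta k_C\le h,\qquad k_B+(1-\theta)k_C\le h,\qquad k_C\le h. \tag{6}$$
To do so, let $c$ be the least index with $k_1+\dots+k_c\ge K/2$. Take
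$$A=\{i<c\},\qquad C=\{c\},\qquad B=\{i>c\},\qquad\theta=\frac{K/2-k_A}{k_c}.$$
The first two quantities in (6) equal $K/2$, and the third inequality follows from (1). If the relays split into two groups with at most $h$ antennas each, take those groups as $A$ and $B$ instead, with $C=\emptyset$ and $\theta=1$.

Use the following symmetric schedule, adding the weights of modes that coincide.

| Transmitting relays | $A\cup C$ | $B$ | $A$ | $B\cup C$ |
|---|---|---|---|---|
| Fraction of time | $\theta/2$ | $\theta/2$ | $(1-\theta)/2$ | $(1-\theta)/2$ |

For $C=\emptyset$ it has two modes, and it is the alternation used in successive relaying [12].

**Splitting into independent groups.** Choose $s\in\{0,\dots,q-1\}$ with $s\le q-r\le s+1$, and put $\lambda=2(h+s)$. Then
$$d_{\rm FD}(r)=\lambda(q-r)-s(s+1). \tag{7}$$
Write $\gamma(C|A)=\gamma(A\cup C)-\gamma(A)\ge0$, and similarly $\gamma(C|B)$. We have
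$$\lambda\sum_Tt_T\gamma(T)=(h+s)\big[\gamma(A)+\gamma(B)+\theta\gamma(C|A)+(1-\theta)\gamma(C|B)\big].$$
Comparing coefficients and using (6), this is at least $\theta X_1+(1-\theta)X_2$, where
$$
\begin{aligned}
X_1&=(s+k_A+k_C)\gamma(A)+(s+k_C)\gamma(C|A)+(s+k_B)\gamma(B),\\
X_2&=(s+k_B+k_C)\gamma(B)+(s+k_C)\gamma(C|B)+(s+k_A)\gamma(A).
\end{aligned}
$$
By convexity,
$$e^{-\lambda Y}\le e^{-\lambda f(H)}\big(\theta e^{-X_1}+(1-\theta)e^{-X_2}\big). \tag{8}$$

**The estimate.** List the columns of $Z_A$, followed by those of $Z_C$. The first two terms of $X_1$ give the $l$th increment $\Delta_l$ a weight of at least $s+k_A+k_C+1-l$. The last term gives the $l$th increment of $Z_B$ a weight of at least $s+k_B+1-l$.

Given $H$, the two groups of columns are independent. Applying Lemma 3(a) to each gives
$$\mathbb E[e^{-X_1}\mid H]\lesssim\prod_id_i^{-c_i},\qquad c_i\ge K-2(i-s-1)^+.$$
A bound of the same form holds for $X_2$. Since $\lambda=K+\delta+1+2s$, the exponents in Lemma 4 satisfy
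$$\beta_i\ge2(i-s-1)-2(i-s-1)^+=-2(s+1-i)^+.$$
Hence $\sum_i(-\beta_i)^+\le s(s+1)$. By (8) and Lemma 4,
$$\mathbb Ee^{-\lambda Y}\lesssim\rho^{-q\lambda+s(s+1)}.$$
By (4) and (7), diversity $d_{\rm FD}(r)$ is achievable. This matches the upper bound in Section 1.1. ∎

## 5. A lower bound on outage probabilities

**Lemma 5.** Let $M$ ($\nu\times p$) and $G$ ($\nu\times k$) be independent and standard Gaussian, and let $\tau\in[0,1]$. Let $(r_0,d_0)$ be any convex combination of the points
$$\big(b+\tau u,\ \ (\nu-b)(p-b)+(\nu-b-u)(k-u)\big),$$
where $b,u$ are integers with $0\le b\le\min(\nu,p)$ and $0\le u\le\min(\nu-b,k)$. Then, for a constant $c>0$ independent of $\rho$,
$$\mathbb P\big((1-\tau)f(M)+\tau f([M,G])\le r_0\log\rho+c\big)\ge c^{-1}\rho^{-d_0}.$$

*Proof.* **One column.** Let $A$ be positive definite, with eigenvalues $a_1\le\dots\le a_\nu$ satisfying $a_i=O(\rho^{-x_i})$. Put $x_{\nu+1}=0$, and suppose
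$$x_i\ge x_i'\ge x_{i+1}\qquad(1\le i\le\nu). \tag{9}$$
Let $g$ be a standard Gaussian vector. We claim that the increasingly ordered eigenvalues of $A+gg^*$ are $O(\rho^{-x_i'})$ with probability at least a constant times $\rho^{-w(x,x')}$, where
$$w(x,x')=\sum_ii\,(x_i'-x_{i+1}).$$

Work in an orthonormal eigenbasis $\mathbf e_1,\dots,\mathbf e_\nu$ of $A$. Put $y_i=\sum_{l\ge i}(x_l'-x_{l+1})\ge0$, so that $\sum_iy_i=w(x,x')$. The event
$$\rho^{-y_i}\le|g_i|^2\le2\rho^{-y_i}\quad\text{for all }i$$
has probability at least $e^{-2\nu}\rho^{-w(x,x')}$. On this event, define
$$v_i=\mathbf e_i-(\bar g_i/\bar g_{i+1})\,\mathbf e_{i+1}\quad(i<\nu),\qquad v_\nu=\mathbf e_\nu.$$
For $i<\nu$ we have $g^*v_i=0$ and $|g_i/g_{i+1}|^2\le2\rho^{-(x_i'-x_{i+1})}\le2$. Also $|g_\nu|^2\le2\rho^{-x_\nu'}$. Hence, for every $i$,
$$v_i^*(A+gg^*)v_i=O(\rho^{-x_i'}).$$
The matrix $(v_1,\dots,v_\nu)$ is unit triangular with bounded entries, so its inverse is bounded. Since $x'$ is nonincreasing, the Courant–Fischer theorem applied to $\operatorname{span}(v_1,\dots,v_i)$ proves the claim.

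**All columns.** For a pair $(b,u)$, define
$$J_l=\nu-\min(l,b)\quad(0\le l\le p),\qquad J_{p+l}=\nu-b-\min(l,u)\quad(0\le l\le k),$$
and set $x_i^{(l)}=\mathbf 1[i\le J_l]$. Consecutive vectors satisfy (9). Step $l$ has cost $w=0$ if $J_l=J_{l-1}-1$, and cost $w=J_l$ otherwise. So the total cost is
$$(\nu-b)(p-b)+(\nu-b-u)(k-u).$$

Both (9) and $w$ are linear in $(x,x')$. Taking the given convex combination of these arrays therefore gives an array $x^{(l)}$ that satisfies (9) and has total cost $d_0$.

Start from $A=\rho^{-1}I$ and apply the claim to the columns of $[M,G]$ in turn, each time conditioning on the earlier columns. With probability at least a constant times $\rho^{-d_0}$, for every $l$ the matrix of the first $l$ columns has
$$f\le\Big(\nu-\sum_ix_i^{(l)}\Big)\log\rho+O(1).$$
Use $l=p$ and $l=p+k$. ∎

To apply the lemma, fix a nonempty set $U$ of relays. Let $\tau_U$ be the fraction of time in which some relay of $U$ transmits, and $\tau_U'$ the fraction in which some relay of $U$ listens. Monotonicity of $f$ gives
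$$
\begin{aligned}
\mathcal C_{[N]}&\le(1-\tau_U)f([H,G_{U^c}])+\tau_Uf([H,G_{U^c},G_U]),\\
\mathcal C_\emptyset&\le(1-\tau_U')f([H^*,F_{U^c}^*])+\tau_U'f([H^*,F_{U^c}^*,F_U^*]).
\end{aligned}\tag{10}
$$
The right sides are nondecreasing in $\tau_U$ and $\tau_U'$ respectively.

## 6. Proof of Theorem 2

Call a pair of integers $(j,u)$ *admissible* if $0\le j\le n$ and $0\le u\le\min(j,k)$. The pairs listed in Theorem 2 are admissible, since $u_0\le k$.

**Converse.** Take $U=\{1\}$ in (10). Since $\tau_U+\tau_U'=1$, one of the two is at most $1/2$. So, for every schedule, one of the two cuts is bounded by the variable in Lemma 5 with $\nu=n$, $p=n+L$ and $\tau=1/2$.

With $b=n-j$, the points of that lemma are exactly the admissible points $p(j,u)$. By (3), the diversity at $r$ is at most $d_{\rm st}(r_0)$ for every $0\le r_0<r$. Let $r_0\uparrow r$.

**Achievability.** For the stated schedule,
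$$Y=f(H)+\tfrac12\gamma(\{1\})+\tfrac12\gamma(\{2,\dots,N\}).$$
Let $\lambda=2\mu\ge0$. Given $H$, apply Lemma 3(b) to the two independent groups, obtaining exponents $e_i$ and $e_i'$. In Lemma 4, the sequence $\beta_i=e_i+e_i'+2i-1-2\mu$ is nondecreasing. Thus $\sum_i(-\beta_i)^+=-\sum_{i\le j}\beta_i$ for some $0\le j\le n$. By (5), $\mathbb Ee^{-2\mu Y}\lesssim\rho^{-\phi}$, where
$$\phi=\min_{j,u,v}\big[\mu(2n-2j+u+v)+j^2+(j-u)(k-u)+(j-v)(L-v)\big].$$
The minimum is over admissible $(j,u)$ and integers $0\le v\le\min(j,L)$.

We may take $v=0$. If $u,v\ge1$, replacing $(j,u,v)$ by $(j-1,u-1,v-1)$ changes the objective by $1-u-v<0$. If $u=0$, replacing $(j,0,v)$ by $(j,v,0)$ changes it by $-v(k-L)\le0$. Therefore
$$\phi=\min\{2\mu r'+d':\ (r',d')=p(j,u),\ (j,u)\text{ admissible}\}. \tag{11}$$
By (4), it remains to find, for each edge of $d_{\rm st}$, a value $\mu\ge0$ for which both endpoints attain the minimum in (11).

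Use the coordinates $(j,a)$ with $a=j-u$. The objective in (11) is
$$2\mu n+j^2-ja+a^2+Lj+ka-\mu(j+a).$$
Moving from $(j,a)$ to $(j+x,a+y)$ changes it by
$$\Gamma=x^2-xy+y^2+(\alpha-\mu)x+(\alpha'-\mu)y,$$
where $\alpha=2j-a+L$ and $\alpha'=2a-j+k$. Note that $\alpha'-\alpha=k-L-3u$. There are three kinds of edge. In each case we use that $z(z-\epsilon)\ge0$ for integers $z$ and $\epsilon\in\{-1,0,1\}$.

1. *From $(j,0)$ to $(j+1,0)$, with $u=j<u_0$.* Take $\mu=\alpha+1$. Then $\alpha'-\mu\ge1$, and admissibility forces $y\ge0$. So
$$2\Gamma\ge x(x-1)+y(y+1)+(x-y)(x-y-1)\ge0.$$

2. *From $(j,a)$ to $(j+1,a+1)$, with $u=u_0<n$.* Here $\epsilon:=\alpha'-\alpha\in\{-1,0,1\}$. Take $\mu=(\alpha+\alpha'+1)/2$. Then
$$2\Gamma=x(x-1)+y(y-1)+(x-y)(x-y-\epsilon)\ge0.$$

3. *From $(n,a)$ to $(n,a+1)$, with $1\le u\le u_0$.* Take $\mu=\alpha'+1$. Then $\alpha-\mu\le0$, and admissibility forces $x\le0$. So
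$$2\Gamma\ge x(x-1)+y(y-1)+(x-y)(x-y+1)\ge0.$$

In each case $\mu>0$, and $\Gamma=0$ at the other endpoint of the edge. This proves the theorem. It also shows that $d_{\rm st}$ is the lower convex envelope of all admissible points $p(j,u)$. ∎

## 7. Proof of Theorem 3

**(a)** Here $k\ge L+2$. The points $p(j,0)$ are the vertices of $d_{\rm FD}$. For $1\le j\le n$, the point $p(j,1)$ has abscissa $n-j+\frac12$ and lies below $d_{\rm FD}$ by $(k-L-1)/2>0$. So the lower convex envelope $d_{\rm st}$ is strictly below $d_{\rm FD}$ at every non-integer $r$.

**Necessary inequalities for (b) and (d).** Assume $m\ge n$; otherwise interchange the two lines of (10). Suppose that one static schedule attains $d_{\rm FD}$ for all $r$.

Apply Lemma 5 to each line of (10), with $b=q-j$ and $u=1$, where $1\le j\le q$. By (3) and continuity, each resulting point satisfies $d_0\ge d_{\rm FD}(r_0)$. Since
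$$d_{\rm FD}(q-j+\tau)=j(j+\delta+K)-2\tau(h+j-1)\qquad(0\le\tau\le1),$$
these two conditions read
$$
\begin{aligned}
2\tau_U(h+j-1)&\ge j+k_U-1,\\
2\tau_U'(h+j-1)&\ge j+k_U-1-\delta(K-1).
\end{aligned}\tag{12}
$$

**(b)** Take $U=\{1\}$. Failure of (1) means $k_1\ge h+\frac12$. The first line of (12) with $j=1$ gives $2\tau_U\ge1+\frac1{2h}$, so $2\tau_U'\le1-\frac1{2h}$. The second line with $j=q$ then gives
$$\delta(K-1)\ge1+\frac{q-1}{2h}>\frac q{2h}.$$
This contradicts $q\ge2h\delta K$.

**(d)** Here $h=7/2$. Put $\varepsilon=3/(4q+10)<1/70$. By (12) with $j=q$, each relay transmits for a fraction of time within $\varepsilon$ of $1/2$. By (12) with $j=1$, every pair $U$ has $\tau_U\ge4/7$.

Suppose the schedule consists of three phases, allowing phases of weight zero. No relay has the same state in all three. So each relay has a *special* phase in which its state differs from its state in the other two. That phase has weight within $\varepsilon$ of $1/2$.

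Let $\chi$ be the indicator of the special phase of relay 1. If another relay has a different special phase, the third phase has weight at most $2\varepsilon$. Hence every relay's transmit indicator agrees with $\chi$ or with $1-\chi$ outside a set of weight at most $2\varepsilon$.

Two of the three relays are close to the same one of these two functions. That pair has $\tau_U\le\frac12+5\varepsilon<\frac47$, a contradiction.

**(c)** Let $L=K-k_1$. The event
$$|H|^2\le\rho^{-1},\qquad\|G_i\|^2\le\rho^{-1}\ \ (i\ge2),\qquad\|F_1\|\le1,\qquad\|G_1\|\le1$$
has probability at least a constant times $\rho^{-(L+1)}$. Fix a channel state in this event and any code. Let $\tau$ be the expected fraction of time in which relay 1 transmits. Treat its listen/transmit state as part of its input in the cut-set bound. This state carries at most $\log2$ nats per symbol.

The destination receives bounded average power from all nodes other than relay 1. So, for a constant $c$, the cut around the destination carries at most
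$$\log2+\tau\log\Big(1+\frac{c\rho}\tau\Big)+(1-\tau)\log\Big(1+\frac c{1-\tau}\Big)\le\tau\log\rho+O(1).$$
Relay 1 hears only the single-antenna source. So the cut around the destination and relay 1 carries at most
$$\log(1+c)+(1-\tau)\log\Big(1+\frac\rho{1-\tau}\Big)\le(1-\tau)\log\rho+O(1).$$
The smaller of the two is at most $\frac12\log\rho+O(1)$. By Fano's inequality, the diversity is at most $L+1$ for every $r>\frac12$.

Since $k_1\ge L+2$, we have $d_{\rm FD}(\frac12)=(K+1)/2>L+1$. Thus $d_{\rm FD}$ is not attained for $r$ slightly above $\frac12$. ∎

## Appendix: proof of (2)

The scheme is the QMF scheme of Avestimehr, Diggavi and Tse [3]. The proof is included for completeness.

Put $\nu=m+n+K$ and $\kappa=36\nu+1$. Fix $\rho,R,\eta$. Regard a channel state $\omega$ as the matrix of all gains, and call it *good* if $\min_\Omega\mathcal C_\Omega(\omega)\ge R+\kappa$. Choose a bounded set $\mathcal G$ of good states that omits good states of total probability at most $\eta/2$. Choose a finite $\rho^{-1/2}$-net $\mathcal N\subseteq\mathcal G$ in operator norm.

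**Code.** Use $B>N(R+\kappa)$ blocks of length $\ell$, each following the schedule, and $\lceil e^{B\ell R}\rceil$ messages. All codewords are independent, with i.i.d. entries uniform on the unit disc.

The source has one codeword for each message and block. Every receiver rounds its observations to Gaussian integers. A relay has one codeword for each block and each possible history of its rounded observations in earlier blocks. It sends that codeword in its transmit slots.

**Decoder.** A *candidate* consists of a message, a state in $\mathcal N$, and rounded observations for all receivers in all blocks. The destination's part must equal its actual rounded observations. A candidate determines all transmitted codewords, and hence all noiseless received signals.

A candidate is *valid* if, in each block, its observations are within squared distance $16\nu\ell$ of those noiseless signals. The decoder outputs the message of any valid candidate.

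**The true message.** Suppose $\omega\in\mathcal G$, and use a nearest point of $\mathcal N$. In each block, the rounding error and the error from replacing $\omega$ each have norm at most $\sqrt{\nu\ell}$. The noise has norm at most $2\sqrt{\nu\ell}$ with probability tending to one. So the true message has a valid candidate with probability tending to one as $\ell\to\infty$.

**A wrong message.** Fix a wrong message and $\omega'\in\mathcal N$. Condition on the actual transmission. The unused codewords remain independent, with their original law.

For a candidate, let $\Omega_b$ be the set of relays whose history before block $b$ differs from the actual history. Then
$$\emptyset=\Omega_1\subseteq\dots\subseteq\Omega_{B+1}.$$
There are at most $(B+1)^N$ such chains. Each has $\Omega_{b+1}=\Omega_b$ in at least $B-N$ blocks. Fix a chain and count valid candidates block by block.

A valid prefix has at most $e^{16\nu\ell}3^{2\nu\ell}\le e^{19\nu\ell}$ valid extensions to the next block. This lattice-point bound follows from $\sum_{z\in\mathbb Z}e^{-(z-x)^2}\le3$ for real $x$.

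Suppose $\Omega_{b+1}=\Omega_b=\Omega$. In block $b$ the source and the relays in $\Omega$ use unused codewords, independent of the earlier blocks. The other relays use their actual codewords. An extension exists only if the noiseless signals at the destination and at the relays outside $\Omega$ lie within squared distance $16\nu\ell$ of their actual rounded observations.

The uniform density on the unit disc is at most $e$ times the $\mathcal{CN}(0,1)$ density. For a standard Gaussian vector $x$ and any fixed $v$,
$$\mathbb Ee^{-\|v+\sqrt\rho Mx\|^2}\le e^{-f(M)}.$$
By Markov's inequality, an extension exists with conditional probability at most
$$e^{17\nu\ell-\ell\,\mathcal C_\Omega(\omega')}\le e^{17\nu\ell-\ell(R+\kappa)}.$$

Summing over wrong messages, net points and chains, the expected number of valid wrong candidates is at most
$$|\mathcal N|(B+1)^Ne^{\ell[BR+36\nu B-(B-N)(R+\kappa)]}=|\mathcal N|(B+1)^Ne^{-\ell[B-N(R+\kappa)]}.$$
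This tends to zero as $\ell\to\infty$, uniformly for $\omega\in\mathcal G$. Averaging over the state and the codebooks gives a deterministic code satisfying (2). ∎
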